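# A short proof of the critical level asymptotics for high intensity shot noise fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachièze-Rey and Muirhead proved that the critical percolation level of a normalised planar shot noise field of intensity $\lambda$ tends to $0$, and that it is $O(\lambda^{-1/2}(\log\lambda)^{3/2})$ when the kernel is nonnegative. Their proof rests on a strong invariance principle of Komlós–Major–Tusnády type. We replace it by an exact interpolation identity, proved by three integrations by parts. The new proof gives the same conclusions, needs no density assumption, and needs only the symmetries of the square in place of isotropy.

## 1. Introduction

Throughout, the kernel $g:\mathbb R^2\to\mathbb R$ satisfies the following assumption.

**(A)** $g\in C^4$, and there is $\beta>2$ such that $|\partial^\alpha g(x)|\le(1+|x|)^{-\beta}$ for all $|\alpha|\le4$. Moreover, $g$ is invariant under rotation by $\pi/2$ and under reflection in the coordinate axes.

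Let $\mathcal P$ be a Poisson process of intensity $\lambda$ on $\mathbb R^2$. The normalised shot noise field is
$$
f_\lambda(x)=\lambda^{-1/2}\Big(\sum_{y\in\mathcal P}g(x-y)-\lambda\int g\Big),
$$
and its critical level is
$$
\ell_c(f_\lambda)=\inf\big\{\ell:\ \mathbb P(\{f_\lambda\le\ell\}\text{ has an unbounded component})>0\big\}.
$$
Write $\varepsilon_\lambda=\lambda^{-1/2}(\log\lambda)^{3/2}$.

**Theorem 1.** *Assume (A). As $\lambda\to\infty$:*

1. $\ell_c(f_\lambda)\to0$;
2. *if $g\ge0$, then* $\ell_c(f_\lambda)=O(\varepsilon_\lambda)$.

### Previous work

Theorem 1 is the main theorem of Lachièze-Rey and Muirhead [LM, Theorem 1.3]. They assume in addition that $g$ is isotropic and that $(f_\lambda(0),\nabla f_\lambda(0))$ has a bounded density. I know of no other proof and no better bound.

Their proof transfers crossing estimates for the limiting Gaussian field, due to Muirhead–Rivera–Vanneuville [MRV] and Muirhead–Vanneuville [MV], to the field $f_\lambda$. Its main step is a strong invariance principle [LM, Theorem 1.11], which combines:

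- Koltchinskii's extension [Ko] of the dyadic coupling of Komlós, Major and Tusnády [KMT] to general empirical processes;
- Poissonisation in each unit cube, with a further Tusnády-type coupling of the numbers of points;
- concentration inequalities for the truncation errors and the $C^1$ norms of both fields.

### What is new

We start from the same Gaussian crossing estimates and give a new, self-contained proof of the transfer. It uses none of the three ingredients above.

- The strong invariance principle is replaced by one identity (Lemma 2) and one Chernoff bound (Lemma 3). There is no dyadic construction and no coupling theorem, even in one dimension.
- The passage from a finite box to the plane (Lemma 5) is a classical renormalisation. We run it with second moments only, which makes it uniform in $\lambda$.
- The density assumption disappears, so compactly supported kernels are now covered. Isotropy is weakened to the symmetries of the square.

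We do not reprove the strong invariance principle of [LM] in its general form, since Theorem 1 does not need it.

**The idea.** Rotate the Gaussian field $f$ into $f_\lambda$ along $\cos\theta\,f+\sin\theta\,f_\lambda$. The velocity of this path has order one. Inside expectations, however, it can be replaced by a velocity of order $\varepsilon_\lambda$. Raising the level at that speed therefore compensates for the whole rotation.

**Credit.** Interpolation on Poisson space appears in [PZ]. Integration by parts in the positions of Poisson points is classical [AKR], and Privault [P] used it for normal approximation. Turning a second-order Stein error into a velocity by Gaussian integration by parts is an idea I take from Ledoux, Nourdin and Peccati [LNP]. Chatterjee [C] used Stein's method to prove KMT-type theorems. The vector field in Lemma 3 is modelled on the one used for planar matching in [AST]. The renormalisation follows [Ke, Chapter 5], with small shifts of the level as in [MV, LM].

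## 2. Notation and standard facts

Constants $C$ may change from line to line. They may depend on $g$, $\beta$ and the exponents $a,q$ below, but not on $\lambda$, $R$ or $\ell$. Put $Q_R=[0,3R]\times[0,R]$, and let $\|\cdot\|_Q$ be the supremum norm on $Q$.

Regard $\mathcal P$ as a counting measure and set $N=\lambda^{-1/2}(\mathcal P-\lambda\,dy)$. Let $W$ be a white noise independent of $\mathcal P$. We write $\mathcal P(h)$, $N(h)$, $W(h)$ for the integrals of a function $h$. Thus $f_\lambda=g*N$, and we define the Gaussian field $f=g*W$.

For $h\in L^1\cap L^2$, both $N(h)$ and $W(h)$ have mean zero and variance $\|h\|_2^2$. Since $e^t-1-t\le t^2$ for $|t|\le1$, the exponential formula for Poisson processes gives
$$
\mathbb E e^{N(h)}=\exp\Big(\lambda\int\big(e^{h/\sqrt\lambda}-1-h/\sqrt\lambda\big)\Big)\le e^{\|h\|_2^2}
\qquad\text{if }\|h\|_\infty\le\sqrt\lambda. \tag{1}
$$
We also use Mecke's formula [LP, Chapter 4],
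$$
\mathbb E\sum_{y\in\mathcal P}F(y,\mathcal P)=\lambda\int\mathbb E F(y,\mathcal P+\delta_y)\,dy,
$$
and Gaussian integration by parts: $\mathbb E[Z\Psi(G)]=\sum_j\mathbb E[ZG_j]\,\mathbb E\,\partial_j\Psi(G)$ for a centred Gaussian vector $(Z,G)$.

Finally, suppose that $k$ has the smoothness and decay in (A), up to a constant factor. Let $h$ be $k*N$ or $k*W$. Then $h$ has a $C^3$ version, whose derivatives are obtained by differentiating $k$. In particular, $\mathbb E|\partial^\alpha h(x)|^2=\|\partial^\alpha k\|_2^2$ for $|\alpha|\le 3$. For $R\ge1$, cover $Q_R$ by $CR^2$ unit squares and apply the Sobolev embedding $H^2\subset L^\infty$ on each. This gives
$$
\mathbb E\|h\|_{Q_R}^2\le CR^2\|k\|_{H^2}^2,\qquad
\mathbb E\|\nabla h\|_{Q_R}^2\le CR^2\|k\|_{H^3}^2. \tag{2}
$$

## 3. Comparison with the Gaussian field

Fix points $x_1,\dots,x_m\in\mathbb R^2$ and put $g_j(y)=g(x_j-y)$. For $\theta\in[0,\pi/2]$, write $c=\cos\theta$ and $s=\sin\theta$, and set
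$$
X_\theta=\big(cW(g_j)+sN(g_j)\big)_{j\le m},\qquad \Xi=cN-sW .
$$
Then $X_0=(f(x_j))_j$, $X_{\pi/2}=(f_\lambda(x_j))_j$, and $\frac{d}{d\theta}X_\theta=(\Xi(g_j))_j$.

Let $u:\mathbb R^2\to\mathbb R^2$ be a Schwartz vector field, to be chosen in Lemma 3. Let $U=u*W$, a smooth Gaussian vector field, and define
$$
v_j=u*g_j,\qquad r_j=g_j-\operatorname{div}v_j,\qquad
D_j=\Xi(r_j)-s\lambda^{-1/2}N(U\cdot\nabla g_j).
$$

**Lemma 2 (change of velocity).** *If $\Phi\in C^2(\mathbb R^m)$ has bounded first and second derivatives, then*
$$
\mathbb E\sum_j\Xi(g_j)\,\partial_j\Phi(X_\theta)=\mathbb E\sum_jD_j\,\partial_j\Phi(X_\theta).
$$

*Proof.* Write $X=X_\theta$. Each $v_i$ is smooth, and it and its derivatives are bounded and integrable. In particular $\int\operatorname{div}v_i=0$, and the spatial integrations by parts below have no boundary terms.

*Step 1.* Adding a point $y$ to $\mathcal P$ changes $X$ into $X^y=X+s\lambda^{-1/2}(g_j(y))_j$. Apply Mecke's formula, integrate by parts in $y$, and apply Mecke's formula again:
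$$
\begin{aligned}
\mathbb E\big[N(\operatorname{div}v_i)\,\partial_i\Phi(X)\big]
&=\lambda^{1/2}\,\mathbb E\int\operatorname{div}v_i(y)\,\partial_i\Phi(X^y)\,dy\\
&=-s\sum_j\mathbb E\int(v_i\cdot\nabla g_j)(y)\,\partial_{ij}\Phi(X^y)\,dy\\
&=-s\sum_j\mathbb E\big[\lambda^{-1}\mathcal P(v_i\cdot\nabla g_j)\,\partial_{ij}\Phi(X)\big].
\end{aligned}
$$

*Step 2.* The covariance of $W(\operatorname{div}v_i)$ and $W(g_j)$ is $-\int v_i\cdot\nabla g_j$. Gaussian integration by parts, conditionally on $\mathcal P$, gives
$$
\mathbb E\big[W(\operatorname{div}v_i)\,\partial_i\Phi(X)\big]
=-c\sum_j\Big(\int v_i\cdot\nabla g_j\Big)\,\mathbb E\,\partial_{ij}\Phi(X).
$$
Since $\lambda^{-1}\mathcal P-dy=\lambda^{-1/2}N$, Steps 1 and 2 combine to give
$$
\sum_i\mathbb E\big[\Xi(\operatorname{div}v_i)\,\partial_i\Phi(X)\big]
=-cs\lambda^{-1/2}\sum_{i,j}\mathbb E\big[N(v_i\cdot\nabla g_j)\,\partial_{ij}\Phi(X)\big]. \tag{3}
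$$

*Step 3.* The variable $N(U\cdot\nabla g_j)$ is integrable, because $U$ is stationary and independent of $\mathcal P$, and $\nabla g\in L^1$. Conditionally on $\mathcal P$, it is the integral of $U$ against a finite vector measure. It is therefore conditionally centred and jointly Gaussian with the $W(g_i)$. Since $\mathbb E[U(y)W(g_i)]=v_i(y)$, its conditional covariance with $W(g_i)$ is $N(v_i\cdot\nabla g_j)$. Gaussian integration by parts gives
$$
\mathbb E\big[N(U\cdot\nabla g_j)\,\partial_j\Phi(X)\big]
=c\sum_i\mathbb E\big[N(v_i\cdot\nabla g_j)\,\partial_{ij}\Phi(X)\big].
$$
So the right side of (3) equals $-s\lambda^{-1/2}\sum_j\mathbb E[N(U\cdot\nabla g_j)\,\partial_j\Phi(X)]$. Adding $\sum_j\mathbb E[\Xi(r_j)\,\partial_j\Phi(X)]$ to both sides proves the lemma. ∎

To make $D_j$ small, we want $\operatorname{div}u$ to approximate the Dirac mass while $\|u\|_2$ stays moderate. We use the field $x/(2\pi|x|^2)$, cut off at small and large scales.

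**Lemma 3 (the new velocity is small).** *Fix $q\ge1$. Put $B=9\|\nabla g\|_2^2+1$ and $b=Bq^{3/2}\varepsilon_\lambda$. For all large $\lambda$ there is a choice of $u$ such that, for all $\theta$ and all points $x_j$,*
$$
\mathbb E(|D_j|-b)_+\le C\lambda^{-q}.
$$

*Proof.* Let $M=\lambda^q$ and $L=\log M$, so that $b=B\lambda^{-1/2}L^{3/2}$. Take
$$
u(x)=\frac{x}{2\pi|x|^2}\,\rho(|x|),\qquad \rho(t)=e^{-\pi t^2/M^2}-e^{-\pi M^2t^2}\in[0,1].
$$
This is a Schwartz field, since it equals $\frac x2\int_{M^{-2}}^{M^2}e^{-\pi t|x|^2}dt$. Its divergence is
$$
\operatorname{div}u(x)=\frac{\rho'(|x|)}{2\pi|x|}=\varphi_{1/M}(x)-\varphi_M(x),
$$
where $\varphi_t(x)=t^{-2}e^{-\pi|x|^2/t^2}$ is a probability density. Hence $r_j=(g_j-g_j*\varphi_{1/M})+g_j*\varphi_M$, and
$$
\mathbb E|\Xi(r_j)|\le\|r_j\|_2\le\|\nabla g\|_2\int|x|\varphi_{1/M}(x)\,dx+\|g\|_1\|\varphi_M\|_2\le C/M. \tag{4}
$$
By Frullani's integral,
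$$
\|u\|_2^2=\frac1{2\pi}\int_0^\infty\rho(t)^2\,\frac{dt}t\le\frac1{2\pi}\int_0^\infty\rho(t)\,\frac{dt}t=\frac L\pi .
$$
So $h(y)=U(y)\cdot\nabla g_j(y)$ is a centred Gaussian variable of variance at most $L|\nabla g_j(y)|^2$. Split $h=h_1+h_2$, where $h_1=h\mathbf 1_{\{|h|\le3L|\nabla g_j|\}}$. Both parts are independent of $N$.

A centred Gaussian $Z$ of variance at most $1$ satisfies $\mathbb E[Z^2\mathbf 1_{|Z|>t}]\le Ce^{-t^2/4}$. Taking $t=3\sqrt L$, we get
$$
\mathbb E N(h_2)^2=\mathbb E\|h_2\|_2^2\le CLe^{-9L/4}\le C/M^2. \tag{5}
$$
For large $\lambda$ we have $|h_1|/\sqrt L\le3\sqrt L\,|\nabla g_j|\le\sqrt\lambda$. Applying (1) to $\pm h_1/\sqrt L$, conditionally on $W$, gives $\mathbb E e^{|N(h_1)|/\sqrt L}\le2e^{(B-1)L}$. Since $t_+\le e^t$,
$$
\mathbb E\big(|N(h_1)|-BL^{3/2}\big)_+\le\sqrt L\;\mathbb E e^{|N(h_1)|/\sqrt L-BL}\le2\sqrt L/M. \tag{6}
$$
Finally,
$$
(|D_j|-b)_+\le|\Xi(r_j)|+\lambda^{-1/2}|N(h_2)|+\lambda^{-1/2}\big(|N(h_1)|-BL^{3/2}\big)_+ .
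$$
As $L\le\lambda$ for large $\lambda$, the lemma follows from (4)–(6). ∎

**Proposition 4 (comparison).** *Fix $a>0$. The following holds for all large $\lambda$. Let $1\le R\le\lambda^a$, let $\ell\in\mathbb R$, and let $T$ be a real functional on the continuous functions on $Q_R$ that is $1$-Lipschitz for $\|\cdot\|_{Q_R}$. Then*
$$
\mathbb P\big(T(f_\lambda)>\ell+C\varepsilon_\lambda\big)\le\mathbb P\big(T(f)>\ell\big)+C/\lambda .
$$

*Proof.* Take $u$ and $b$ from Lemma 3 with $q=4a+4$. For large $\lambda$ we have $b\ge2\lambda^{-1/2}$.

*Reduction to a smooth function of finitely many values.* Cut $Q_R$ into $3n^2$ equal squares, where $n=\lceil\lambda^{2a+1}\rceil$. Their side is at most $\lambda^{-a-1}$. Let $x_1,\dots,x_m$ be their vertices, so that $m\le C\lambda^{4a+2}$.

For $z\in\mathbb R^m$, let $Iz$ be the piecewise bilinear function equal to $z_j$ at $x_j$. Each value of $Iz$ is a convex combination of the values at the corners of one square. Hence $T\circ I$ is $1$-Lipschitz for the maximum norm, and every $C^1$ function $h$ satisfies
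$$
\|I(h(x_j))_j-h\|_{Q_R}\le2\lambda^{-a-1}\|\nabla h\|_{Q_R}.
$$
For $h=f$ or $h=f_\lambda$, by (2) and Markov's inequality, the right side exceeds $\lambda^{-1/2}$ with probability at most $CR^2\lambda^{-2a-1}\le C/\lambda$.

Let $S$ be the convolution of $T\circ I$ with a smooth probability density supported in $[-\lambda^{-1/2},\lambda^{-1/2}]^m$. Then $S$ is smooth with bounded second derivatives, and $\sum_j|\partial_jS|\le1$. Outside an event of probability $C/\lambda$,
$$
|S(X_0)-T(f)|\le b\quad\text{and}\quad|S(X_{\pi/2})-T(f_\lambda)|\le b. \tag{7}
$$

*Interpolation.* Choose a smooth function $\psi$ with $0\le\psi'\le1/b$ that equals $0$ on $(-\infty,\ell+b]$ and $1$ on $[\ell+3b,\infty)$. Put
$$
H(\theta)=\mathbb E\,\psi\big(S(X_\theta)-b\theta\big).
$$
Differentiate under the expectation and, for each fixed $\theta$, apply Lemma 2 to $\Phi=\psi(S(\cdot)-b\theta)$. Since $\sum_jD_j\partial_jS\le\max_j|D_j|$, Lemma 3 gives
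$$
\begin{aligned}
H'(\theta)&=\mathbb E\Big[\psi'\big(S(X_\theta)-b\theta\big)\Big(\sum_jD_j\,\partial_jS(X_\theta)-b\Big)\Big]\\
&\le\frac1b\sum_j\mathbb E(|D_j|-b)_+\le\frac{Cm\lambda^{-q}}b\le\frac C\lambda .
\end{aligned}
$$
Thus $H(\pi/2)\le H(0)+C/\lambda$. By (7) and $\pi/2<2$,
$$
H(0)\le\mathbb P(T(f)>\ell)+C/\lambda,\qquad
H(\pi/2)\ge\mathbb P(T(f_\lambda)>\ell+6b)-C/\lambda .
$$
This proves the proposition. ∎

## 4. One good scale suffices

For a non-square rectangle $Q$ and a continuous function $h$, define the crossing level
$$
T_Q(h)=\inf_\Gamma\,\max_{x\in\Gamma}h(x),
$$
where $\Gamma$ ranges over the paths in $Q$ joining its two short sides. This functional is $1$-Lipschitz for $\|\cdot\|_Q$. Write $T_R=T_{Q_R}$.

Call an axis-parallel $3R\times R$ or $R\times3R$ rectangle an *$R$-brick*. By stationarity and (A), for $h=\pm f_\lambda$ the law of $T_Q(h)$ is the same for all $R$-bricks $Q$. Put $\gamma=(\beta-2)/2>0$.

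**Lemma 5.** *There is $R_0\ge1$, independent of $\lambda$, with the following property. If $R\ge R_0$ and $\mathbb P(T_R(h)>\ell)\le1/200$ for both $h=f_\lambda$ and $h=-f_\lambda$, then*
$$
|\ell_c(f_\lambda)|\le\ell+CR^{-\gamma}.
$$

*Proof.* Let $h$ be either of the two fields.

*Truncation.* Fix a smooth function $\chi$ that equals $1$ on $\{|x|\le1/4\}$ and is supported in $\{|x|<1/2\}$. For $R\ge1$, define $h^R$ like $h$, with $g$ replaced by $g^R=g\chi(\cdot/R)$. By (A), $\|g-g^R\|_{H^2}^2\le CR^{2-2\beta}$. So (2) gives $\mathbb E\|h-h^R\|_{Q_{3R}}^2\le CR^{-4\gamma}$, and
$$
e(R):=\mathbb P\big(\|h-h^R\|_{Q_{3R}}>R^{-\gamma}\big)\le CR^{-2\gamma}.
$$
Choose $R_0$ so that $e(R)\le1/1200$ for all $R\ge R_0$ and all $\lambda$.

*From $R$ to $3R$.* Let $p(R,\ell)=\mathbb P(T_R(h)>\ell)$. Consider the seven bricks
$$
[2kR,(2k+3)R]\times[0,R]\quad(0\le k\le3),\qquad
[2kR,(2k+1)R]\times[0,3R]\quad(1\le k\le3).
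$$
A union of lengthwise crossings of these bricks contains a lengthwise crossing of the strip $\Sigma=[0,9R]\times[0,R]$. Hence
$$
\mathbb P\big(T_\Sigma(h^R)>\ell+R^{-\gamma}\big)\le7p(R,\ell)+e(R).
$$
The same holds for $\Sigma'=[0,9R]\times[2R,3R]$. The two strips are at distance $R$, so the restrictions of $h^R$ to them are independent. Since $T_{3R}\le\min(T_\Sigma,T_{\Sigma'})$, we obtain, for all $R\ge1$ and all $\ell$,
$$
p(3R,\ell+2R^{-\gamma})\le\big(7p(R,\ell)+e(R)\big)^2+e(R)\le98\,p(R,\ell)^2+3e(R). \tag{8}
$$

*Iteration.* With $R$ and $\ell$ as in the statement, set
$$
R^{(n)}=3^nR,\qquad \ell_n=\ell+2\sum_{k<n}(3^kR)^{-\gamma},\qquad p_n=p(R^{(n)},\ell_n).
$$
By (8) and induction, $p_n\le1/200$ and $p_{n+1}\le p_n/2+3e(R^{(n)})$ for all $n\ge0$. Therefore $\sum_np_n<\infty$. Also, $\ell_n$ increases to a limit $\ell_\infty\le\ell+CR^{-\gamma}$.

Fix $\ell'>\ell_\infty$. By Borel–Cantelli, almost surely, for all large $n$ the set $\{h\le\ell'\}$ crosses the following five $R^{(n)}$-bricks lengthwise:

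- the brick $[0,3R^{(n)}]\times[0,R^{(n)}]$ if $n$ is even, or $[0,R^{(n)}]\times[0,3R^{(n)}]$ if $n$ is odd;
- the four bricks whose union is the annulus between the squares of sides $R^{(n)}$ and $3R^{(n)}$ centred at the origin.

Consecutive crossings of the first kind intersect, so $\{h\le\ell'\}$ has an unbounded component. The crossings of the second kind contain circuits surrounding arbitrarily large squares, so $\{h>\ell'\}$ has no unbounded component.

The first conclusion, for $h=f_\lambda$, gives $\ell_c(f_\lambda)\le\ell_\infty$. The second, for $h=-f_\lambda$, gives $\ell_c(f_\lambda)\ge-\ell_\infty$. ∎

## 5. Proof of Theorem 1

If $g\equiv0$, then $\ell_c(f_\lambda)=0$, so assume $g\not\equiv0$. As in [LM], we use two published results that concern only the Gaussian field.

**(G1)** [MRV, Theorem 1.7, first part]. *Let $f$ be a centred stationary $C^3$ Gaussian field on $\mathbb R^2$ whose law is invariant under the symmetries of the square. Suppose that its covariance tends to $0$ at infinity, and that $(f(0),f(x),\nabla f(0),\nabla f(x))$ is nondegenerate for every $x\ne0$. Then, along some sequence $R\to\infty$ and for every $w>0$, the probability that $\{f\ge w\}$ contains a path in $Q_R$ joining the two long sides tends to $0$.*

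**(G2)** [MV, Theorem 1.15, applied to $-f$]. *If $g\not\equiv0$ satisfies (A) and $g\ge0$, then there is $\kappa>0$ such that $f=g*W$ satisfies $\mathbb P(T_R(f)>R^{-\kappa})\to0$ as $R\to\infty$.*

The field $f=g*W$ satisfies the hypotheses of (G1). Smoothness, symmetry and decay follow from (A). Nondegeneracy holds because the spectral density $|\hat g|^2$ is continuous and not identically zero, hence positive on an open disc [MRV, Remark 1.2].

By planar duality, $T_R(f)>w$ implies the event in (G1). To see this, take $w<w'<T_R(f)$ and colour the vertices of a fine triangulation of $Q_R$ according to whether $f\le w'$. By uniform continuity, no path of vertices with $f\le w'$ joins the short sides. So a path of vertices with $f>w'$ joins the long sides, and it lies in $\{f\ge w\}$ if the triangulation is fine enough. Thus
$$
\liminf_{R\to\infty}\mathbb P(T_R(f)>w)=0\qquad\text{for every }w>0. \tag{9}
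$$

Now fix $a>0$. Apply Proposition 4 to the functionals $h\mapsto T_R(h)$ and $h\mapsto T_R(-h)$, recalling that $-f$ has the same law as $f$. Then apply Lemma 5. For all large $\lambda$, all $R\in[R_0,\lambda^a]$ and all $w>0$, we obtain
$$
\mathbb P(T_R(f)>w)\le\frac1{400}
\quad\Longrightarrow\quad
|\ell_c(f_\lambda)|\le w+C\varepsilon_\lambda+CR^{-\gamma}. \tag{10}
$$

*Part 1.* Take $a=1$. Given $w>0$, use (9) to fix $R\ge R_0$ with $R^{-\gamma}\le w$ and $\mathbb P(T_R(f)>w)\le1/400$. By (10), $\limsup_{\lambda\to\infty}|\ell_c(f_\lambda)|\le Cw$. Since $w$ is arbitrary, $\ell_c(f_\lambda)\to0$.

*Part 2.* Take $a=1/(2\min(\kappa,\gamma))$, $R=\lambda^a$ and $w=R^{-\kappa}$. By (G2), the hypothesis of (10) holds for large $\lambda$. Both $w$ and $R^{-\gamma}$ are at most $\lambda^{-1/2}$, so
$$
|\ell_c(f_\lambda)|\le C\lambda^{-1/2}(\log\lambda)^{3/2}.\qquad∎
$$

## References

Statement numbers in [LM], [MRV] and [MV] refer to the arXiv versions.

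[AKR] S. Albeverio, Yu. G. Kondratiev and M. Röckner, Analysis and geometry on configuration spaces, *J. Funct. Anal.* 154 (1998), 444–500.

[AST] L. Ambrosio, F. Stra and D. Trevisan, A PDE approach to a 2-dimensional matching problem, *Probab. Theory Related Fields* 173 (2019), 433–477.

[C] S. Chatterjee, A new approach to strong embeddings, *Probab. Theory Related Fields* 152 (2012), 231–264.

[Ke] H. Kesten, *Percolation Theory for Mathematicians*, Birkhäuser, 1982.

[KMT] J. Komlós, P. Major and G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF. I, *Z. Wahrsch. Verw. Gebiete* 32 (1975), 111–131.

[Ko] V. I. Koltchinskii, Komlós–Major–Tusnády approximation for the general empirical process and Haar expansions of classes of functions, *J. Theoret. Probab.* 7 (1994), 73–118.

[LM] R. Lachièze-Rey and S. Muirhead, Asymptotics for the critical level and a strong invariance principle for high intensity shot noise fields, *Ann. Inst. Henri Poincaré Probab. Stat.* 59 (2023), no. 3. arXiv:2111.09180.

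[LNP] M. Ledoux, I. Nourdin and G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, *Geom. Funct. Anal.* 25 (2015), 256–306.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[MRV] S. Muirhead, A. Rivera and H. Vanneuville, with an appendix by L. Köhler-Schindler, The phase transition for planar Gaussian percolation models without FKG, *Ann. Probab.* 51 (2023), 1785–1829. arXiv:2010.11770.

[MV] S. Muirhead and H. Vanneuville, The sharp phase transition for level set percolation of smooth planar Gaussian fields, *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020), 1358–1390. arXiv:1806.11545.

[P] N. Privault, Stein approximation for multidimensional Poisson random measures by third cumulant expansions, 2018. arXiv:1806.00235.

[PZ] G. Peccati and C. Zheng, Multi-dimensional Gaussian fluctuations on the Poisson space, *Electron. J. Probab.* 15 (2010). arXiv:1004.2175.
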